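\documentclass[onecolumn,amsmath,amssymb,prb]{revtex4}
\newcommand{\av}[1]{\ll\! #1\!\gg}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\M}{\widetilde{\bf M}}
\newcommand{\Ht}{\widetilde{\bf H}}
\newcommand{\vac}{\{\emptyset\}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\title{Electronic structure and optical properties of CuZn-type alloys with short- and long-ranged order: an exact augmented space approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that augmented space can carry all the equilibrium correlations of an alloy exactly, with lattice symmetric operators that are exponentially localized. For unfrustrated pair interactions such operators exist at every composition and every temperature above the ordering transition. In a pure ordered phase they exist if and only if truncated pair correlations decay exponentially, and at the critical point they do not exist. No spectral gap is assumed. We obtain exact expressions for the density of states and the optical response, together with finite-range approximations that keep positivity and symmetry and converge exponentially on the real energy axis.
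\end{abstract}
\maketitle

\section{Introduction}

Near equal composition, Cu and Zn form $\beta$-brass. Above about 730~K the two species share a body-centered cubic (bcc) lattice, and below it they prefer the two sublattices of the B2 structure. The transition is continuous, and neutron scattering above it is well described by an Ising model \cite{wk}. Short-ranged order (SRO) is measured by the Warren-Cowley parameters $\alpha(R)$, the normalized covariances of the occupations of two sites separated by $R$. For nearest neighbours, measured values from $-0.171$ to $-0.182$ near 750~K are quoted in Ref.~\cite{tcsm}.

Abrikosov {\sl et al.} \cite{abri} treated the local environment in CuZn with a supercell Green function method. Rowlands {\sl et al.} \cite{row} followed the density of states as a function of SRO in the non-local coherent potential approximation (NL-CPA), and Tulip {\sl et al.} \cite{tulip} extended that approach to transport. Tarafder, Chakrabarti, Saha and Mookerjee \cite{tcsm} used the augmented space recursion to obtain both the density of states and the optical response. Their calculation rests on a generalized augmented space theorem \cite{mp}, applied to a distribution in which one site is correlated with its eight neighbours and all other sites are independent.

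That distribution is not homogeneous, as we shall see, and it cannot describe the ordered phase. In this communication we shall replace it by the equilibrium distribution of the infinite alloy, while keeping the same configuration space and a product reference state. The main result is Theorem~1 of Section~IV. For the bcc Ising alloy it covers the whole disordered phase and the B2 phase at low temperatures, and it reduces the rest of the B2 phase to one necessary and sufficient condition on the pair correlations. On the square and simple cubic lattices it covers every non-critical temperature. Our results are analytic, and we report no new numerical spectra.

\section{Green functions and spectral functions of the random alloy}

Consider a Bravais lattice in $d\ge2$ dimensions, and let $B(R,r)$ be the set of sites within distance $r$ of $R$. The occupation $n_R$ is 1 for an A atom and 0 for a B atom. The letter $C$ denotes finite constants which may change from line to line.

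The electronic Hamiltonian is
\[ {\bf H}=\sum_{R,R'}{\bf H}_{RR'}(\{n\})\,\ket{R}\bra{R'}, \]
where ${\bf H}_{RR'}$ is a finite matrix in the orbital label $L$. We assume that it vanishes beyond a fixed distance, depends only on occupations within a fixed distance of $R$, and transforms covariantly under the space group. This includes the second order tight-binding muffin-tin Hamiltonian of Ref.~\cite{tcsm} with a finite-range structure matrix. Off-diagonal and environmental disorder are allowed.

The augmented space formalism \cite{am} attaches to each site a space $\phi_R$ spanned by $\ket{1_R}$ and $\ket{0_R}$, and reads $n_R$ as the projection on $\ket{1_R}$. For independent occupations with concentrations $x_R$ and $y_R=1-x_R$, one uses the basis
\[ \ket{\uparrow_R}=\sqrt{x_R}\,\ket{1_R}+\sqrt{y_R}\,\ket{0_R},\qquad
\ket{\downarrow_R}=\sqrt{y_R}\,\ket{1_R}-\sqrt{x_R}\,\ket{0_R}. \]
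The configuration space $\Phi$ has an orthonormal basis $\ket{\{{\cal C}\}}$, labelled by the finite set of sites that carry $\downarrow$. A space group operation $g$ acts by $V_g\ket{\{{\cal C}\}}=\ket{\{g{\cal C}\}}$. Averages become matrix elements in the reference state $\ket{\vac}$. In particular,
\begin{equation}
\av{{\bf G}_{RR'}(z)}\ =\ \bra{R\otimes\vac}(z-\Ht)^{-1}\ket{R'\otimes\vac},
\label{G}
\end{equation}
where $\Ht$ is ${\bf H}$ with the occupations replaced by operators.

The method is useful because it is exact, local and symmetric. Locality makes the recursion \cite{hay} possible, and symmetry gives spectral functions in reciprocal space. We shall ask for the same properties in the presence of correlations.

\hd{Definition.} A {\sl local representation} of a probability distribution $\mu$ of the occupations is a family of commuting orthogonal projections $\M_R$ on $\Phi$ with two properties.
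\begin{enumerate}
\item[(i)] $\bra{\vac}f(\{\M_R\})\ket{\vac}=\mu(f)$ for every continuous function $f$ of the configuration.
\item[(ii)] There are constants $C$ and $\ell$ such that, for all $R$ and $r$, the operator $\M_R$ lies within $Ce^{-r/\ell}$ in norm of an operator acting only on the sites of $B(R,r)$.
\end{enumerate}
It is {\sl covariant} under $g$ if $V_g\M_RV_g^\dagger=\M_{gR}$.

\section{Short-ranged ordering in the alloys}

Correlated disorder has resisted such a description for a long time. Gray and Kaplan \cite{gk} developed an augmented space theory for Markov chains. Mookerjee and Prasad \cite{mp} built operators from successive conditional probabilities, which requires an ordering of the sites. The NL-CPA and its extensions \cite{row,marm} include correlations inside a finite cluster and coarse grain the Brillouin zone. Zimmermann and Schindler \cite{zs} gave a causal CPA for correlated disorder, which remains an approximation.

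Put $s_R=2n_R-1$, take the 50-50 alloy, and let $\chi$ be a nearest neighbour vector. The distribution used in Ref.~\cite{tcsm} has $\langle s_0s_\chi\rangle=\alpha$ but $\langle s_\chi s_{2\chi}\rangle=0$. It is therefore not translationally invariant unless $\alpha=0$. Nor can it be repaired by giving every bond the value $\alpha$ and setting the other shells to zero. With cube edge $a_0$, the diffuse intensity would be
\[ 1+8\alpha\cos(k_xa_0/2)\cos(k_ya_0/2)\cos(k_za_0/2). \]
This is non-negative only for $|\alpha|\le1/8$, which excludes the measured values.

We shall work instead with Gibbs states of weight $e^{W}$, where
\begin{equation}
W=\sum_{\{R,R'\}}K_{RR'}s_Rs_{R'}+h\sum_Rs_R .
\label{W}
\end{equation}
The couplings $K_{RR'}$ are proportional to $1/T$, have the symmetry of the lattice, and connect it. Their range is finite and is our unit of length. The field $h$ fixes the composition.

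We call the couplings {\sl unfrustrated} if there are signs $\eta_R$, with $\eta_{R+R'}=\eta_R\eta_{R'}$, such that $\eta_R\eta_{R'}K_{RR'}\ge0$. The spins $\sigma_R=\eta_Rs_R$ then form a ferromagnet. For segregation, $\eta_R=1$. For B2 ordering, $\eta_R$ is $+1$ on cube corners and $-1$ on body centers. Let $T_c$ be the critical temperature at $h=0$, and let $\mu^+$ be the state obtained with boundary spins $\sigma_R=+1$. Below $T_c$ this is a single B2 domain, or the A-rich phase of a segregating alloy. Covariances are written $\langle f;f'\rangle$.

Our problem is related to one in quantum many-body theory. The amplitudes $\sqrt{\mu}$ define a wavefunction \cite{vwpc}, and we need to obtain it from a product state by a quasi-local unitary transformation. Quasi-adiabatic continuation \cite{hw} produces such transformations along paths of gapped Hamiltonians. Yin and Khemani \cite{yk} recently connected the purifications of commuting Gibbs states in this way under a strong decay of correlations assumption. Above $T_c$ our construction overlaps with these works.

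The ordered phase is harder, because boundary conditions are felt at any distance. Sahay {\sl et al.} \cite{sahay} argued that on a two-dimensional torus the symmetric Ising wavefunction then has no gapped symmetric parent Hamiltonian. Manoj, Weinstein and Alicea \cite{mwa} nevertheless constructed gapped parents with exponential tails for the dual toric code state at strong deformation, which corresponds to low temperature. The classical counterpart of our problem, a finitary coding by independent variables, has no solution below $T_c$ \cite{bs}. To our knowledge, no earlier construction reaches the whole ordered phase or gives a necessary and sufficient condition.

\section{The generalized augmented space theorem}

\hd{Theorem 1.} {\sl Let the couplings be unfrustrated.
\begin{enumerate}
\item[(a)] For $T>T_c$ and any $h$, the Gibbs state is unique and has a local representation that is covariant under the whole space group.
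\item[(b)] For $h=0$ and any $T>0$, the state $\mu^+$ has a local representation if and only if
\begin{equation}
\langle\sigma_0;\sigma_R\rangle^+\le Ce^{-|R|/\xi}
\label{decay}
\end{equation}
for some finite $C$ and $\xi$. The representation can then be chosen covariant under all operations that preserve the signs $\eta_R$. If $\xi_*$ is the infimum of the admissible $\xi$, the infimum of $\ell$ over all local representations lies between $\xi_*/2$ and $16\max(\xi_*,3/2)$.
\item[(c)] At $T=T_c$ and $h=0$, the state obtained with free boundaries has no local representation.
\end{enumerate}}

For nearest neighbour couplings on the square and hypercubic lattices, (\ref{decay}) holds at every $T<T_c$. See Theorem~1.1 of Ref.~\cite{dgr} for $d\ge3$, and the references there for $d=2$. On these lattices the pure phases at $h=0$ thus have a local representation exactly when $T\ne T_c$. On the bcc lattice, (\ref{decay}) holds at low temperatures by the contour expansion \cite{sinai}. The authors of Ref.~\cite{dgr} state that their proof extends to finite-range models, which would cover the whole B2 phase. They do not write out that extension, and we do not rely on it.

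We shall first prove a statement that does not use the form (\ref{W}). Let $W_t=\sum_Rw_{R,t}$, $0\le t\le1$, be a family of periodic real interactions, each term of which couples sites at mutual distance at most 1. Here $w_{R,t}$ depends on $B(R,1)$ and is continuously differentiable in $t$. Put $u_{R,t}=\partial_tw_{R,t}$, and let $\mu_t$ be a Gibbs state for $W_t$. For a finite set $\Lambda$, let $E_\Lambda$ be the conditional average given the occupations outside $\Lambda$. It involves only the layer $\partial\Lambda$ of outside sites within distance 1 of $\Lambda$. A function or operator is {\sl local} if it involves finitely many sites.

\hd{Theorem 2.} {\sl Suppose that the following hold.
\begin{enumerate}
\item[(A)] $W_0$ contains only single-site terms.
\item[(B)] There are $C$ and $c>0$ such that, for all $t$, $R$, $r\ge1$ and all real $f$ depending on $B(R,r)$ with $|f|\le1$,
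\[ \mu_t\big(\,|E_{B(R,2r)}f-\mu_t(f)|\,\big)\le b(r)=Ce^{-cr}. \]
\item[(C)] For local $f$, the average $\mu_t(f)$ is continuously differentiable in $t$, with derivative $\sum_R\langle f;u_{R,t}\rangle_t$.
\end{enumerate}
Then $\mu_1$ has a local representation, in which $\ell$ may be any number above $16/c$. It is covariant under every lattice symmetry that preserves all $\mu_t$ and maps $w_{R,t}$ to $w_{gR,t}$.}

\medskip
Condition (B) concerns only an average over boundary configurations. Rare boundaries may have a large effect, as they do in an ordered phase. The proof has five steps.

\hd{Step 1: operators acting on functions.} Let $A$ act on the sites of $\Lambda$, with matrix elements $A(n,n')$ in the occupation basis. On $L^2(\mu_t)$ define
\begin{equation}
[\pi_t(A)\psi](n)=\sum_{n'}A(n,n')\,e^{[W_t(n')-W_t(n)]/2}\,\psi(n'),
\label{pi}
\end{equation}
where $n'$ agrees with $n$ outside $\Lambda$. Fix the outside configuration, and let $p$ be the conditional probability inside. Multiplication by $\sqrt p$ is unitary and turns $\pi_t(A)$ into the matrix $A$. Hence $\pi_t$ preserves products and adjoints and does not increase norms. Functions of the occupations act by multiplication. We put
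\[ \rho_t(A)=(1,\pi_t(A)1), \]
so that $\rho_t(f)=\mu_t(f)$ for functions. By (A), $\rho_0(A)=\bra{\vac}A\ket{\vac}$ when the reference state is built from the concentrations of $\mu_0$.

Let $P_\Lambda$ be the projection that is diagonal in the occupations of $\partial\Lambda$ and, for each of their values, projects on the vector $\sqrt p$ in $\Lambda$. It commutes with functions on $\partial\Lambda$. Directly from the definitions,
\begin{equation}
\pi_t(P_\Lambda)=E_\Lambda,\qquad P_\Lambda fP_\Lambda=(E_\Lambda f)P_\Lambda
\label{P}
\end{equation}
for any function $f$ on $\Lambda$.

\hd{Step 2: creating a fluctuation with small operators.} This is the central step. Fix $t$, and let $f_0$ be real, depend on $B(R,1)$, and satisfy $|f_0|\le1$ and $\mu_t(f_0)=0$. Set
\[ r_0=1,\quad r_k=2r_{k-1}+1,\qquad \theta_0=1,\quad\theta_k=2\,b(r_{k-1})^{1/2}. \]
We shall construct anti-Hermitian operators $X_k$, acting on $B(R,r_k)$, such that
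\begin{equation}
\|X_k\|\le2\theta_{k-1},\qquad\sum_{k\ge1}\pi_t(X_k)1=f_0 .
\label{create}
\end{equation}

Assume inductively that $f=f_{k-1}$ is real, depends on $B(R,r_{k-1})$, has mean zero, and satisfies $|f|\le1$ and $\|f\|_2\le\theta$, where $\theta=\theta_{k-1}$. Take $\Lambda=B(R,2r_{k-1})$ and define
\begin{equation}
v=(E_\Lambda f^2)^{1/2},\qquad q=\frac{\theta}{\max(\theta,v)},\qquad X_k=f\,qP_\Lambda-qP_\Lambda f .
\label{X}
\end{equation}
The factor $q$ is a function on $\partial\Lambda$. It damps those boundary configurations for which $f$ is atypically large. Since $qP_\Lambda$ is Hermitian, $X_k$ is anti-Hermitian. By (\ref{P}),
\[ \|fqP_\Lambda\|^2=\|q^2v^2P_\Lambda\|\le\theta^2, \]
which is the required norm bound.

Also by (\ref{P}), $\pi_t(X_k)1=q(f-E_\Lambda f)$. The part of $f$ that has not yet been created is
\[ f_k=f-\pi_t(X_k)1=(1-q)f+q\,E_\Lambda f . \]
It depends on $B(R,r_k)$. It is a convex combination, so $|f_k|\le1$. Its mean is zero because $q$ does not depend on $\Lambda$. Now apply (B) to $f^2$ and to $f$, and use $\theta^2\ge\mu_t(f^2)$:
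\begin{align*}
\|(1-q)f\|_2^2&=\mu_t\big((v-\theta)_+^2\big)\le\mu_t\big((v^2-\theta^2)_+\big)
\le\mu_t\big(|E_\Lambda f^2-\mu_t(f^2)|\big)\le b(r_{k-1}),\\
\|qE_\Lambda f\|_2^2&\le\mu_t\big(|E_\Lambda f|\big)\le b(r_{k-1}).
\end{align*}
Thus $\|f_k\|_2\le\theta_k$, and the induction is complete. Since $\theta_k\to0$, the sum in (\ref{create}) telescopes to $f_0$.

We apply this to a fixed multiple of $\bar u_R=u_{R,t}-\mu_t(u_{R,t})$ and rescale. As $r_k=4r_{k-2}+3$, we obtain anti-Hermitian operators $X_{R,k}(t)$ on $B(R,r_k)$ with
\begin{equation}
\|X_{R,k}(t)\|\le Ce^{-cr_k/8},\qquad\sum_k\pi_t(X_{R,k})1=\tfrac12\bar u_R .
\label{gen}
\end{equation}
They are continuous in $t$, because every ingredient of (\ref{X}) is. The construction uses only balls centered at $R$, so each symmetry in the theorem maps $X_{R,k}$ to $X_{gR,k}$.

\hd{Step 3: the equation of motion.} For local $A$, the function $\pi_t(A)1$ is local. By (\ref{pi}), its $t$-derivative is the finite sum $\frac12\sum_R\pi_t([A,\bar u_R])1$. Its covariance with $u_{R,t}$ is $\rho_t(\bar u_RA)$. Condition (C) therefore gives
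\[ \frac{d}{dt}\rho_t(A)=\frac12\sum_R\rho_t(A\bar u_R+\bar u_RA). \]
By (\ref{gen}) and anti-Hermiticity,
\[ \sum_k\rho_t(AX_{R,k})=\tfrac12\rho_t(A\bar u_R),\qquad
\sum_k\rho_t(X_{R,k}A)=-\tfrac12\rho_t(\bar u_RA). \]
Hence
\begin{equation}
\frac{d}{dt}\rho_t(A)=\sum_{R,k}\rho_t\big([A,X_{R,k}(t)]\big).
\label{eom}
\end{equation}
The sum converges absolutely, since only balls that meet the support of $A$ contribute.

\hd{Step 4: integrating the equation.} Let $X^\Lambda(t)$ be the sum of those $X_{R,k}(t)$ whose balls lie in $\Lambda$. Let $U_\Lambda(t',t)$ solve $\partial_{t'}U_\Lambda=X^\Lambda(t')U_\Lambda$ with $U_\Lambda(t,t)=1$, and put
\[ A_\Lambda(t)=U_\Lambda(1,t)^\dagger A\,U_\Lambda(1,t). \]

We use the Lieb-Robinson theorem in the form of Theorems~3.1 and 3.5 of Ref.~\cite{nsy}. Let $F(r)=e^{-ar}(1+r)^{-d-2}$. Suppose that the terms of a continuous time-dependent generator whose supports contain both $R$ and $R'$ have total norm at most $CF(|R-R'|)$. Then, for $A$ and $A'$ with disjoint supports $Y$ and $Y'$,
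\begin{equation}
\|[A_\Lambda(t),A']\|\le C\,\|A\|\,\|A'\|\sum_{R\in Y}\sum_{R'\in Y'}F(|R-R'|),
\label{LR}
\end{equation}
uniformly in $\Lambda$ and $t$. Moreover, as $\Lambda$ increases to the whole lattice, $A_\Lambda(0)$ converges in norm to a limit $\tau(A)$ that does not depend on the sequence of volumes. The map $\tau$ is an automorphism of the algebra of norm limits of local operators.

A ball containing $R$ and $R'$ has $2r_k\ge|R-R'|$, and at most $Cr_k^d$ balls of radius $r_k$ contain a given site. By (\ref{gen}), the hypothesis holds for every $a<c/16$.

Take $\Lambda=B(0,\lambda)$. Since $\partial_tA_\Lambda=-[A_\Lambda,X^\Lambda]$, Eq.~(\ref{eom}) gives
\[ \frac{d}{dt}\rho_t(A_\Lambda(t))=\sum_{B(R,r_k)\not\subset\Lambda}\rho_t\big([A_\Lambda(t),X_{R,k}(t)]\big). \]
Only balls that meet $\Lambda$ contribute, and there are at most $C(\lambda+r_k)^d$ of them for each $k$. Those with $r_k\ge\lambda/4$ have a total norm that tends to zero as $\lambda\to\infty$, by (\ref{gen}). The others lie farther than $\lambda/2$ from the origin. For fixed $A$, Eq.~(\ref{LR}) bounds their total contribution by $C\lambda^de^{-a\lambda/2}$. Integrating over $t$ and letting $\lambda\to\infty$, we find
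\begin{equation}
\rho_1(A)=\bra{\vac}\tau(A)\ket{\vac}.
\label{transport}
\end{equation}

\hd{Step 5: the occupation operators.} Define
\begin{equation}
\M_R=\tau(n_R).
\label{M}
\end{equation}
These are commuting projections because $\tau$ is an automorphism. Equation (\ref{transport}) gives (i) for polynomials, and uniform approximation extends it to continuous functions. The symmetries permute the terms of the generator, so they commute with $\tau$. This gives covariance.

For (ii) we follow Ref.~\cite{bhv}. Let ${\cal E}_Y$ be the normalized partial trace over the sites outside $Y$. It is a contraction, and it equals the average over conjugations by unitaries on those sites. Applying (\ref{LR}) to these unitaries in finite volume and passing to the limit gives
\[ \|\M_R-{\cal E}_{B(R,r)}\M_R\|\le Ce^{-ar}. \]
This proves Theorem~2. $\square$

\medskip
If $W_t$ does not depend on $t$, then $\tau$ is the identity and we recover the operators of the random alloy.

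To prove Theorem~1 we need paths that satisfy (B) and (C). We use the standard Griffiths, Fortuin-Kasteleyn-Ginibre (FKG) and Griffiths-Hurst-Sherman (GHS) inequalities \cite{fv,ghs}.

\hd{Lemma.} {\sl Consider a continuously differentiable path of ferromagnets in the spins $\sigma_R$, with periodic couplings of range at most 1 and periodic fields. Suppose that with plus boundary conditions
\begin{equation}
\langle\sigma_R;\sigma_{R'}\rangle^+_{\Lambda,t}\le Ce^{-\kappa|R-R'|}
\label{cov}
\end{equation}
for all $t$ and all finite $\Lambda$. Then the limiting plus states satisfy (C), and they satisfy (B) for every $c<\kappa$.}

\medskip\noindent{\sl Proof.} Fixing one more spin at $+1$ raises $\langle\sigma_R\rangle$ by $\langle\sigma_R;\sigma_{R'}\rangle/(1+\langle\sigma_{R'}\rangle)$, where $R'$ is the site being fixed. The denominator is bounded away from zero because couplings and fields are bounded. Start in a large volume, fix the sites outside $\Lambda$ one at a time, and let the large volume grow. This gives
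\[ 0\le\langle\sigma_R\rangle^+_\Lambda-\mu_t(\sigma_R)\le C\sum_{R'\notin\Lambda}e^{-\kappa|R-R'|}. \]

Let $f$ depend on $Y\subset\Lambda$, with $|f|\le1$. By FKG, the measure with any boundary condition can be coupled so as to lie below the plus measure. Therefore
\[ |E_\Lambda f-\langle f\rangle^+_\Lambda|\le\sum_{R\in Y}\big(\langle\sigma_R\rangle^+_\Lambda-E_\Lambda\sigma_R\big). \]
The $\mu_t$-average of the right side is $D=\sum_{R\in Y}(\langle\sigma_R\rangle^+_\Lambda-\mu_t(\sigma_R))$. It follows that $\mu_t(|E_\Lambda f-\mu_t(f)|)\le2D$. For concentric balls $Y$ and $\Lambda$ of radii $r$ and $2r$ we have $D\le Ce^{-cr}$, which is (B).

For (C) we use a familiar consequence of FKG \cite{leb}. Let $f'$ depend on $Y'$, with $|f'|\le1$, and put $S_Y=\sum_{R\in Y}\sigma_R$. The functions $S_Y\pm f$ and $S_{Y'}\pm f'$ are increasing, so their covariances are non-negative. Adding these inequalities in pairs gives
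\[ |\langle f;f'\rangle^+_\Lambda|\le\langle S_Y;S_{Y'}\rangle^+_\Lambda . \]
By (\ref{cov}), the series in the finite-volume identity $\partial_t\langle f\rangle^+_\Lambda=\sum_R\langle f;u_{R,t}\rangle^+_\Lambda$ is thus dominated by a summable series independent of $\Lambda$ and $t$. Dominated convergence gives the integrated form of (C), so averages of local functions are continuous in $t$. The limiting series is then continuous, and (C) follows. $\square$

\hd{Proof of Theorem 1(a).} Use the couplings $tK$ at fixed $h$. Corollary~1.3 of Ding, Song and Sun \cite{dss} states that on a finite ferromagnetic graph with arbitrary fields, $\langle\sigma_R;\sigma_{R'}\rangle$ is at most its value in zero field. Boundary conditions count as fields. By the Griffiths inequalities, the zero-field value is at most the infinite-volume correlation at coupling $K$. For $T>T_c$ this decays exponentially \cite{abf}. Hence (\ref{cov}) holds, and it holds for every boundary condition.

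Reversing a boundary spin at $R'$ changes $\langle\sigma_R\rangle$ by $\langle\sigma_R;\sigma_{R'}\rangle/[2p(1-p)]$. Here the covariance is evaluated with that spin released, and $p$ is its probability of being $+1$, which is bounded away from 0 and 1. Summing over the boundary shows that the plus and minus limits have the same magnetization at every site. By FKG the Gibbs state is unique, so it has all the symmetries of (\ref{W}). The Lemma and Theorem~2 now apply.

\hd{Proof of Theorem 1(b).} Assume (\ref{decay}). A path in temperature alone could cross $T_c$, so we go around the critical point. Add to $W$ the term $H\sum_R\sigma_R$. Starting from zero coupling and a large field $H=H_0$, raise the couplings to $K$. Then lower $H$ to zero. We choose the parameter so that the velocity vanishes at the corner of this path.

On the second leg all fields are non-negative. By GHS, $\langle\sigma_R;\sigma_{R'}\rangle$ does not increase when such fields are raised. Imposing plus boundary conditions on a smaller volume amounts to raising fields to infinity. Hence
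\[ \langle\sigma_R;\sigma_{R'}\rangle^+_{\Lambda,H}\le\langle\sigma_R;\sigma_{R'}\rangle^+, \]
and (\ref{decay}) gives (\ref{cov}) with $\kappa=1/\xi$.

On the first leg we use Dobrushin's argument. Let $z_0$ be the number of sites coupled to a given site. Choose $H_0$ so large that a spin equals $-1$ with probability at most $1/(2z_0)$, whatever its neighbours are. Couple monotonically the two measures conditioned on $\sigma_{R'}=\pm1$, and let $D_R$ be the probability that they disagree at $R$. Then $D_R$ is half the difference of the two magnetizations, and it vanishes outside $\Lambda$. For $R\ne R'$ in $\Lambda$, the conditional probability of $\sigma_R=-1$ differs in the two copies only if a neighbour disagrees. Hence
\[ D_R\le\frac1{2z_0}\sum_{R''\ {\rm coupled\ to}\ R}D_{R''}. \]
Each iteration moves a distance of at most 1, so $\langle\sigma_R;\sigma_{R'}\rangle^+_\Lambda\le D_R\le2^{-|R-R'|}$.

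The Lemma therefore applies with $\kappa=\min(1/\xi,\ln2)$. The whole path is invariant under the operations that preserve $\eta_R$. Theorem~2 gives the representation and the upper bound on $\ell$.

Conversely, suppose that any distribution has a local representation. For $r<|R-R'|/2$, the approximants of $\M_R$ and $\M_{R'}$ act on disjoint sets, so their expectations factorize in $\ket{\vac}$. Therefore
\begin{equation}
|\langle n_R;n_{R'}\rangle|\le Ce^{-|R-R'|/(2\ell)}.
\label{nec}
\end{equation}
This proves necessity and the bound $\ell\ge\xi_*/2$.

\hd{Proof of Theorem 1(c).} In the critical state with free boundaries, $\langle\sigma_R\rangle=0$ and $\sum_R\langle\sigma_0\sigma_R\rangle=\infty$ \cite{abf}. This contradicts (\ref{nec}). $\square$

\medskip
The proof also settles the parent Hamiltonian question for a single phase on the infinite lattice. The operators $\tau^{-1}(\ket{\downarrow_R}\bra{\downarrow_R})$ are exponentially localized commuting projections. By (\ref{transport}), their sum has $\rho_1$ as its ground state, with gap 1. On the square and cubic lattices this holds at every $T<T_c$. The statement of Ref.~\cite{sahay} concerns the symmetric superposition of the two phases on a torus, so there is no conflict.

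\section{Effect of SRO on the Density of States}

Let $\Ht$ be ${\bf H}$ with $n_R$ replaced by the operators (\ref{M}). By property (i), Eq.~(\ref{G}) is now exact for the correlated alloy. In the B2 phase, translations are those of the ordered structure, and we absorb the two sites of its cell into the label $L$.

The difference from Ref.~\cite{tcsm} appears already at first order in $\alpha$. Take the 50-50 bcc alloy with nearest neighbour couplings, one orbital, site energies $\Delta s_R$ and nearest neighbour hopping $t_0$. The $\Delta^2t_0^4$ part of the sixth moment of the local density of states is a sum of $\langle s_{R_i}s_{R_j}\rangle$. It runs over $0\le i\le j\le4$ and over the 216 closed walks $0=R_0,R_1,\ldots,R_4=0$.

At first order only the six choices with $j-i=1$ or $3$ depend on $\alpha$, and in equilibrium they give $1296\,\alpha$. With the distribution of Ref.~\cite{tcsm}, the choices $(1,2)$ and $(2,3)$ count only for the 64 walks with $R_2=0$. This gives $(4\cdot216+2\cdot64)\alpha=992\,\alpha$. The other parts of the moment agree, so that calculation misses $304\,\alpha\Delta^2t_0^4+O(\alpha^2)$.

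For the recursion we need operators of strictly finite range. Define
\begin{equation}
\Ht^{(r)}_{RR'}={\cal E}_{B(R,r)\cup B(R',r)}\big[{\bf H}_{RR'}(\{\M\})\big].
\label{trunc}
\end{equation}
This is Hermitian and covariant. Each ${\bf H}_{RR'}$ is a polynomial in a bounded number of nearby occupations. By (ii), it lies within $Ce^{-r/\ell}$ of an operator that the contraction in (\ref{trunc}) leaves unchanged. Each row and column has a bounded number of entries, so
\begin{equation}
\|\Ht-\Ht^{(r)}\|\le\delta_r=Ce^{-r/\ell}.
\label{norm}
\end{equation}

Every step of the recursion with $\Ht^{(r)}$, started from $\ket{RL\otimes\vac}$, involves finitely many basis states. The Green function ${\bf G}^{(r)}$, defined by (\ref{G}) with $\Ht^{(r)}$, is Herglotz and has the lattice symmetry of the representation. It is diagonal in ${\bf k}$, with no coarse graining of the zone. The resolvent identity gives
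\[ \big\|\av{{\bf G}({\bf k},z)}-{\bf G}^{(r)}({\bf k},z)\big\|\le\delta_r/|{\rm Im}\,z|^2 . \]

Because (\ref{norm}) is an operator norm bound, we can also reach the real axis, by the Davis-Kahan argument \cite{dk}. For $\Gamma>0$, let $P$ project on $\Ht\le E$ and let $Q$ project on $\Ht^{(r)}>E+\Gamma$. Integrating the $s$-derivative of $e^{s\Ht}PQe^{-s\Ht^{(r)}}$ gives
\[ PQ=\int_0^\infty e^{s\Ht}P\,(\Ht^{(r)}-\Ht)\,Qe^{-s\Ht^{(r)}}ds, \]
and so $\|PQ\|\le\delta_r/\Gamma$. For any unit vector $\psi$, it follows that
\begin{equation}
\|P\psi\|\le\|(1-Q)\psi\|+\delta_r/\Gamma .
\label{dk}
\end{equation}
The same holds with the two Hamiltonians exchanged. Choose $\psi=\ket{RL\otimes\vac}$ and $\Gamma=\sqrt{\delta_r}$. The integrated projected densities of states then satisfy, at every $E$,
\begin{equation}
N_L^{(r)}(E-\sqrt{\delta_r})-3\sqrt{\delta_r}\ \le\ N_L(E)\ \le\ N_L^{(r)}(E+\sqrt{\delta_r})+3\sqrt{\delta_r}.
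\label{levy}
\end{equation}
The error of the finite-range description of the order is thus exponentially small without any broadening, at any scattering strength. The error from terminating the continued fraction \cite{hay} is separate from it.

\section{Optical properties of CuZn alloys}

Let ${\bf j}$ be a component of the current operator, with the same locality and translational covariance as ${\bf H}$. Let $f_F$ be the Fermi function at inverse electronic temperature $\beta<\infty$, and set $\hbar=1$. The current correlation function per cell is
\begin{equation}
\int e^{-i\omega t}S(\omega)\,d\omega\ =\ \av{{\rm tr}\big[\,{\bf j}\,(1-f_F({\bf H}))\,e^{-i{\bf H}t}\,{\bf j}\,f_F({\bf H})\,e^{i{\bf H}t}\big]_{00}},
\label{S}
\end{equation}
where tr runs over the orbital label. For $\omega>0$ and cell volume $v_0$, the Kubo-Greenwood formula gives
\[ \epsilon_2(\omega)=\frac{4\pi^2}{v_0\,\omega^2}\,(1-e^{-\beta\omega})\,S(\omega). \]

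Exact translational symmetry allows us to write (\ref{S}) as a single spectral density. We use the Hilbert space of covariant operators \cite{bes}. A covariant random operator ${\bf A}$ is represented by the column $\psi_R={\bf A}_{R0}(\{\M\})\ket{\vac}$, whose entries are orbital matrices with elements in $\Phi$. By (i), the scalar product of two such columns is $\av{{\rm tr}({\bf A}^\dagger{\bf A}')_{00}}$. Multiplication by ${\bf H}$ on the left and on the right becomes
\begin{equation}
(H_+\psi)_R^{LL'}=\sum_{R'L''}\Ht_{RR'}^{LL''}\,\psi_{R'}^{L''L'},\qquad
(H_-\psi)_R^{LL'}=\sum_{R'L''}\Ht_{R'0}^{L''L'}\,V_{R'}\,\psi_{R-R'}^{LL''},
\label{pm}
\end{equation}
where $V_{R'}$ is the translation by $R'$. The second formula uses covariance and the commutativity of the $\M_R$.

Let $J$ be the column of ${\bf j}$, and put
\[ \varphi=[1-f_F(H_+)]^{1/2}\,[f_F(H_-)]^{1/2}J . \]
Since $H_+$ and $H_-$ commute, (\ref{S}) becomes
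\begin{equation}
S(\omega)=\bra{\varphi}\,\delta(\omega-H_++H_-)\,\ket{\varphi}.
\label{opt}
\end{equation}
This contains all vertex corrections and all correlations between the atoms.

Now replace the entries of $\Ht$ and of the current by their truncations (\ref{trunc}). The operator $H_-^{(r)}$ is still Hermitian: by covariance, the adjoint of the term $R'$ in (\ref{pm}) is the term $-R'$. Hence $S^{(r)}$, defined by (\ref{opt}) with the truncated quantities, is a non-negative measure for every $r$. This is so even though $H_+^{(r)}$ and $H_-^{(r)}$ need not commute.

The operators $H_\pm$ and the vector $J$ change by at most $C\delta_r$. On a bounded interval containing all the spectra, $\sqrt{f_F}$ and $\sqrt{1-f_F}$ agree with smooth functions of compact support. Their Fourier representations, together with $\|e^{isA}-e^{isA'}\|\le|s|\,\|A-A'\|$ for Hermitian $A$ and $A'$, give $\|\varphi-\varphi^{(r)}\|\le C\delta_r$. Here $C$ depends on $\beta$. We apply (\ref{dk}) to $H_+-H_-$ and its truncation. The integrated weights $I(\omega)=\int_{-\infty}^\omega S$ then satisfy
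\begin{equation}
I^{(r)}(\omega-\sqrt{\delta_r})-C\sqrt{\delta_r}\ \le\ I(\omega)\ \le\ I^{(r)}(\omega+\sqrt{\delta_r})+C\sqrt{\delta_r}.
\end{equation}
Optical weight is therefore reproduced with exponential accuracy, on both sides of the ordering transition, wherever Theorem~1 applies.

These results have three limitations. We have bounded the decay length $\ell$ but not the prefactor in (ii), which may be large near $T_c$, so we make no claim about computational cost. Frustrated alloys are covered only when a path satisfying (A)--(C) is supplied. Finally, the electronic Hamiltonian and the couplings have been taken as given. Quantitative dielectric functions and reflectivities for CuZn would need self-consistent potential parameters and a numerical implementation of (\ref{X}) and (\ref{trunc}).

\end{document}
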